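# The Exact Worst-Case Cost of Communicating a Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how much communication one-shot channel simulation can require at mutual information $I$. For every $I\ge 0$, the worst-case conditional entropy of the message, in nats, is
$$F(I)=\inf_{0<s<1}\frac{I+\ln\Gamma(1-s)}{s}-\gamma ,$$
where $\gamma$ is Euler's constant. This function was previously known only asymptotically, as $I\to\infty$. The upper bound holds for ordered random coding with any number of candidates, and it yields the optimal bound for hybrid coding. We also find the exact worst case for every prescribed output distribution on a finite alphabet. Finally, for binary prefix codes, the worst-case expected length at $C$ bits of mutual information is $C+\log_2 C+0.10995\ldots+o(1)$.

## 1. The problem and previous results

All spaces are standard Borel. Information is in nats unless bits are specified, and $\lg=\log_2$. The letter $W$ denotes a standard exponential variable, so $\mathbb E\ln W=-\gamma$ and $\mathbb E W^{-s}=\Gamma(1-s)$ for $s<1$.

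A *scheme* for a pair $(X,Y)$ consists of shared randomness $Z$ independent of $X$, a discrete message $M=f(X,Z)$, and an output $Y=g(M,Z)$ such that $(X,Y)$ has the prescribed law. As in Theis and Yosri [1, §1], its cost is $H(M\mid Z)$.

Let $H^*(X\to Y)$ be the infimum of this cost. Equivalently, it is the infimum of $H(Y\mid Z)$ studied in the strong functional representation lemma [2]. Let $L^*(X\to Y)$ be the infimum of the expected length of $M$ when, for each value of $Z$, the messages form a binary prefix code. We study
$$\mathcal H(I)=\sup_{I(X;Y)\le I}H^*(X\to Y),\qquad \mathcal L(C)=\sup_{I(X;Y)\le C\text{ bits}}L^*(X\to Y).$$

**The algorithms.** Let $q_x$ be the law of $Y$ given $X=x$, let $p$ be a proposal law, and let $r_x=dq_x/dp$. Draw i.i.d. candidates $\bar Y_k\sim p$ and, independently, i.i.d. standard exponentials $S=(S_1,S_2,\dots)$. Put
$$T_k=\sum_{j\le k}S_j,\qquad T_{N,k}=\sum_{j\le k}\frac{N}{N-j+1}S_j,$$
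$$K_\infty=\arg\min_{k\ge1}\frac{T_k}{r_X(\bar Y_k)},\qquad K_N=\arg\min_{k\le N}\frac{T_{N,k}}{r_X(\bar Y_k)}.$$
Ties go to the smaller index. Sending $K_\infty$ is the Poisson functional representation (PFR) [2], which gives an exact sample. Sending $K_N$ is ordered random coding (ORC) [1], which gives an approximate sample from $N$ candidates.

The main coding bound of [1] is
$$H(K_N)<C+\lg(C+1)+4\quad\text{bits},$$
where $C=\mathbb E D(q_X\|p)$ is in bits. Its Theorem 3.5 gives the corresponding bound for hybrid coding.

**Best previous results.** Bounds of the form $I+O(\log (I+2))$ go back to Harsha et al. [3] and Braverman and Garg [4]. Li and El Gamal [2] showed that, in bits, $\mathcal H(I)\le I+\lg(I+1)+4$, and gave examples within 5 bits of this. The constant was subsequently reduced; see [5, 6].

The strongest results are due to Li [7] (November 2026). In nats, they give
$$\mathcal H(I)-\ln(1+\mathcal H(I))\le I+1-\gamma, \tag{1}$$
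$$\mathcal H(I)> I+\ln I+1-\gamma-\frac{12\ln^2 I}{I}\qquad(I>2). \tag{2}$$
Inequality (1) combines Li's bounds $H^*\le I_{\rm E}+1$ and $I\ge I_{\rm E}-\ln(I_{\rm E}+2)+\gamma$, where $I_{\rm E}$ is his exponential functional information.

Together, (1) and (2) identify the constant term of $\mathcal H$ at infinity, which is $0.08118\ldots$ in bits. They do not determine $\mathcal H(I)$ at any $I>0$. Combined with $H^*\le L^*\le H^*+1$ in bits, they locate the constant term of $\mathcal L$ within one bit.

A complementary line of work bounds $H^*$ for each individual channel to within one nat, using information measures other than $I$ [7, 8]. Our results concern the worst case at given mutual information.

## 2. New results

Define
$$\Lambda(s)=\ln\Gamma(1-s)-\gamma s=\sum_{k\ge2}\frac{\zeta(k)}{k}s^k,\qquad F(I)=\inf_{0<s<1}\frac{I+\Lambda(s)}{s}.$$
The function $\Lambda$ is the log-moment generating function of the *centred Gumbel variable* $-\ln W-\gamma$.

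**Theorem 1 (exact cost).** For every $I\ge0$, $\mathcal H(I)=F(I)$. With $\psi=\Gamma'/\Gamma$, the graph of $F$ is
$$I=-s\,\psi(1-s)-\ln\Gamma(1-s),\qquad F=-\psi(1-s)-\gamma,\qquad 0\le s<1 .$$

To attain the bound, we include $S$ in the shared randomness and replace the Zipf code of [1, 2] by the coding distribution
$$Q_{N,s}(k)=\frac{T_k^{-1/s}}{\sum_{j\le N}T_j^{-1/s}},\qquad k\le N .$$
The selected sample does not change, so the sample-quality guarantees of [1] still hold.

**Theorem 2 (ORC and hybrid coding).** Let $C=\mathbb E D(q_X\|p)<\infty$ and $N\in\mathbb N\cup\{\infty\}$.

(a) For every $s\in(0,1)$ and every $x$ with $D(q_x\|p)<\infty$,
$$\mathbb E[-\ln Q_{N,s}(K_N)\mid X=x]\le\frac{D(q_x\|p)+\Lambda(s)}{s}, \tag{3}$$
with equality when $N=\infty$. Hence $H(K_N\mid S)\le F(C)$.

(b) Let $p$ be uniform on $\prod_i[0,M_i)$ with $M_i\in\mathbb N$. Suppose each $q_x$ is supported in an axis-parallel unit cube inside this box, and put $m=\sum_i\ln M_i$. Then the hybrid scheme of [1] has cost at most $m+F(C-m)$. This value equals the supremum of $H^*$ over such channels with the given $C$.

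Next we fix the output distribution. Let $p$ be a probability vector with full support on $[n]=\{1,\dots,n\}$. Let $G,G'$ be independent vectors of $n$ i.i.d. centred Gumbel variables. For $t\in[0,1]$, set
$$\Phi(t,v)=\mathbb E\max_k\big((1-t)G_k+tG'_k+v_k\big)-\langle p,v\rangle,\qquad J_p(t)=\min_{v\in\mathbb R^n}\Phi(t,v).$$

**Theorem 3 (prescribed output law).** For $0<I<H(p)$,
$$\max_{Y\sim p,\ I(X;Y)=I}H^*(X\to Y)=\min_{0<t<1}\frac{J_p(t)-t\,(H(p)-I)}{1-t}.$$
For uniform $p$, this equals
$$\min_{s>0}\frac1s\Big(I+\mathbb E\ln\frac1n\sum_{k=1}^n e^{sG_k}\Big).$$

The last theorem concerns actual codeword lengths. Put
$$\kappa=\sup_{u\in\mathbb R}\big(\mathbb E\lceil u+\lg W\rceil-u\big),\qquad c=\kappa+\lg e-1 .$$

**Theorem 4 (prefix codes, in bits).** As $C\to\infty$,
$$\mathcal L(C)=C+\lg C+c+o(1).$$
Here $c=(1-\gamma)\lg e-\tfrac12+\delta=0.10995\ldots$, where $1.5\cdot10^{-6}<\delta<1.6\cdot10^{-6}$.

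The upper bound is achieved by a deterministic prefix code for the index that depends only on $C$. It holds for $K_N$ for every $N\le\infty$, whenever $\mathbb E D(q_X\|p)\le C$ bits. In particular, it also bounds the unconditional entropy $H(K_N)$.

The following estimates describe $F$.

**Proposition 5.** Write $F=F(I)$.

(a) $\pi\sqrt{I/3}\le F\le I+\pi\sqrt{I/3}$.

(b) $F-\ln(1+F)\le I+(1-\gamma)\big(\frac{F}{1+F}\big)^2$. Thus Theorem 1 strictly improves (1) at every $I$.

(c) As $I\to\infty$, $\;F=I+\ln I+1-\gamma+\dfrac{\ln I+1-\gamma}{I}+O\Big(\dfrac{\ln^2 I}{I^2}\Big)$.

Some rounded values, all in nats:

| $I$ | bound of [1, 2] | bound (1) of [7] | exact value $F(I)$ |
|---|---|---|---|
| 0 | 2.77 | 1.22 | 0 |
| 0.068 | 2.93 | 1.34 | 0.51 |
| 0.409 | 3.65 | 1.90 | 1.39 |
| 1.883 | 5.97 | 3.89 | 3.65 |
| 7.129 | 12.32 | 9.94 | 9.85 |

## 3. Achievability

We use the following known facts about the PFR [2, 5], and include a proof.

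**Lemma 6.** Fix $x$ with $q_x\ll p$, and write $r=r_x$ and $K=K_\infty$. Then $\bar Y_K\sim q_x$, and $T_K/r(\bar Y_K)$ is standard exponential and independent of $\bar Y_K$. Moreover, for integers $k\ge0$,
$$\Pr(K>k\mid \bar Y_K=y)\le\Big(\frac{r(y)}{1+r(y)}\Big)^k\le e^{-k/(1+r(y))}. \tag{4}$$

*Proof.* The points $(T_k,\bar Y_k)$ form a Poisson process with intensity $dt\,p(dy)$. The region $\{t/r(y)<u\}$ has measure $u$. By the Mecke formula, the minimising point has law
$$\mathbf 1\{r(y)>0\}\,e^{-t/r(y)}\,dt\,p(dy)=r(y)^{-1}e^{-t/r(y)}\,dt\,q_x(dy).$$
This proves the first assertions.

The same formula shows that, given the minimiser $(t,y)$, the other points form a Poisson process restricted to $\{t'/r(y')\ge t/r(y)\}$. So $K-1$ is conditionally Poisson with mean at most $t$. A Poisson variable with random mean $\rho W$ is at least $k$ with probability $(\rho/(1+\rho))^k$. This gives (4). ∎

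**Proof of Theorem 2(a).** Let $\Sigma=\sum_{j\ge1}T_j^{-1/s}$, which is finite almost surely because $T_j/j\to1$. (It is a positive stable variable, and $Q_{\infty,s}$ has the Poisson–Dirichlet law $\mathrm{PD}(s,0)$ [9].) For $\lambda>0$,
$$\int_0^\infty\big(1-e^{-\lambda t^{-1/s}}\big)\,dt=\int_0^\infty\Pr\big(t<(\lambda/W)^s\big)\,dt=\Gamma(1-s)\lambda^s .$$
Take $W$ independent of $\Sigma$. The Laplace functional of the Poisson process gives
$$\Pr(W/\Sigma>\lambda)=\mathbb E e^{-\lambda\Sigma}=\exp\big(-\Gamma(1-s)\lambda^s\big).$$
Thus $\Gamma(1-s)(W/\Sigma)^s$ is standard exponential. In particular $\ln\Sigma$ is integrable, and taking expected logarithms yields
$$\mathbb E\ln\Sigma=\frac{\ln\Gamma(1-s)+\gamma}{s}-\gamma .$$

Given $X=x$, Lemma 6 gives $\mathbb E\ln T_{K_\infty}=D(q_x\|p)-\gamma$. Therefore
$$\mathbb E[-\ln Q_{\infty,s}(K_\infty)\mid X=x]=\frac{D(q_x\|p)-\gamma}{s}+\mathbb E\ln\Sigma=\frac{D(q_x\|p)+\Lambda(s)}{s}.$$

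For finite $N$ we have $K_N\le K_\infty$ [1, Theorem 3.3]. Indeed, $T_{N,k}/T_k$ is a running weighted average of an increasing sequence, so it is nondecreasing in $k$. No index after $K_\infty$ can therefore have a smaller ORC score than $K_\infty$. Since $Q_{\infty,s}$ is decreasing,
$$Q_{N,s}(K_N)\ge Q_{\infty,s}(K_N)\ge Q_{\infty,s}(K_\infty).$$
This proves (3).

Finally, $Q_{N,s}$ is a probability vector determined by $S$, and entropy is at most cross-entropy. Averaging (3) over $X$ and minimising over $s$ gives $H(K_N\mid S)\le F(C)$. ∎

Taking $p=P_Y$, $N=\infty$ and $Z=(S,(\bar Y_k)_k)$ proves $\mathcal H(I)\le F(I)$.

## 4. The converse

The hard channel takes a vector of Gumbel variables as its *input*. The link between Gumbel perturbations and entropy in the next lemma is known from perturb-and-max inference [10].

**Lemma 7.** Let $G=(G_1,\dots,G_n)$ be i.i.d. centred Gumbel variables, and let $Z$ be independent of $G$. For any $[n]$-valued random variable $Y$ on the same probability space,
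$$\mathbb E G_Y\le H(Y\mid Z).$$
Equality holds if $Y=\arg\max_k(v_k(Z)+G_k)$, where the $v_k(Z)\in[-\infty,\infty)$ are not all $-\infty$. In that case $\Pr(Y=k\mid Z)\propto e^{v_k(Z)}$.

*Proof.* Write $G_k=-\ln W_k-\gamma$. For fixed $v$, the variable $\min_k e^{-v_k}W_k$ is exponential with rate $\sum_k e^{v_k}$. The minimum is attained at $k$ with probability proportional to $e^{v_k}$. Consequently
$$\mathbb E\max_k(v_k+G_k)=\ln\sum_k e^{v_k}. \tag{5}$$
Let $\rho_k(Z)=\Pr(Y=k\mid Z)$. Then
$$G_Y+\ln\rho_Y(Z)\le\max_k\big(G_k+\ln\rho_k(Z)\big).$$
By independence and (5), the right side has mean zero. This proves the inequality. In the stated equality case, $\ln\rho_k(Z)-v_k(Z)$ is constant over the indices with $v_k(Z)>-\infty$, so $Y$ attains the maximum. ∎

We construct the hard channels in a generality that also covers prefix codes.

**Lemma 8.** Let $\xi$ have mean zero. Suppose $\Lambda_\xi(s)=\ln\mathbb E e^{s\xi}$ is finite on $[0,1)$ and tends to infinity as $s\uparrow1$. Put $F_\xi(I)=\inf_{0<s<1}(I+\Lambda_\xi(s))/s$, and let $I>0$.

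(a) The infimum is attained at the unique solution $s_I$ of $s\Lambda_\xi'(s)-\Lambda_\xi(s)=I$. Moreover, $F_\xi(I)=\Lambda_\xi'(s_I)$, and $s_I\to1$ as $I\to\infty$.

(b) For every $\varepsilon>0$ there are an integer $n$ and a pair $(X,Y)$ such that $X=(\xi_1,\dots,\xi_n)$ consists of i.i.d. copies of $\xi$, $Y$ is uniform on $[n]$, and
$$I(X;Y)=I,\qquad \mathbb E\,\xi_Y\ge F_\xi(I)-\varepsilon .$$

*Proof.* (a) The function $i(s)=s\Lambda_\xi'(s)-\Lambda_\xi(s)$ satisfies $i(0+)=0$ and $i'(s)=s\Lambda_\xi''(s)>0$. Convexity gives $i(s)\ge\frac12\Lambda_\xi'(s)-\Lambda_\xi(\frac12)$, which tends to infinity as $s\uparrow1$. The derivative of $(I+\Lambda_\xi(s))/s$ is $(i(s)-I)/s^2$. The claims follow.

(b) Define
$$\Pr(Y=k\mid X)=\frac{e^{s\xi_k}}{\sum_j e^{s\xi_j}},\qquad \Lambda_n(s)=\mathbb E\ln\frac1n\sum_{j=1}^n e^{s\xi_j}.$$
By symmetry, $Y$ is uniform. The function $\Lambda_n$ is convex. It is continuously differentiable, because the derivative of its integrand is bounded by $\max_j|\xi_j|$. Direct calculation gives
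$$\mathbb E\,\xi_Y=\Lambda_n'(s),\qquad I(X;Y)=s\Lambda_n'(s)-\Lambda_n(s)=:i_n(s).$$

Jensen's inequality gives $\Lambda_n\le\Lambda_\xi$. In the other direction, the variable
$$\ln\frac1n\sum_j e^{s\xi_j}-\frac sn\sum_j\xi_j$$
is nonnegative, has mean $\Lambda_n(s)$, and converges almost surely to $\Lambda_\xi(s)$. By Fatou's lemma, $\Lambda_n\to\Lambda_\xi$ on $(0,1)$. Convexity then gives $\Lambda_n'\to\Lambda_\xi'$, and hence $i_n\to i$.

Choose $0<s_-<s_I<s_+<1$ with $\Lambda_\xi'(s_-)>F_\xi(I)-\varepsilon$. For large $n$,
$$i_n(s_-)<I<i_n(s_+)\quad\text{and}\quad\Lambda_n'(s_-)>F_\xi(I)-\varepsilon .$$
By continuity, some $s\in(s_-,s_+)$ has $i_n(s)=I$. For this $s$, $\mathbb E\xi_Y=\Lambda_n'(s)\ge\Lambda_n'(s_-)$. ∎

**Proof of Theorem 1.** The upper bound was proved in Section 3, and $F(0)=0$. For $I>0$, apply Lemma 8 with $\xi$ centred Gumbel, so that $F_\xi=F$. In any scheme for the resulting pair, $Z$ is independent of $X$. Also, $\mathbb E\xi_Y$ depends only on the joint law of $(X,Y)$. Lemma 7 therefore gives
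$$H(M\mid Z)\ge H(Y\mid Z)\ge\mathbb E\,\xi_Y\ge F(I)-\varepsilon .$$
The parametric form follows from Lemma 8(a). ∎

**Proof of Theorem 2(b).** Let $u_x$ be uniform on the unit cube containing the support of $q_x$. Hybrid coding runs ORC with proposal $u_x$, generating the candidates by dithered quantisation. It sends the selected index together with an integer vector that takes at most $e^m$ values [1, §3.7].

We have $D(q_x\|u_x)=D(q_x\|p)-m$. The distribution $Q_{N,s}$ does not involve the proposal, so (3) applies for each $x$ with $u_x$ in place of $p$. The total cost is thus at most $m+F(C-m)$.

For the converse, take a Gumbel pair $(X',Y')$ from Lemma 8 with $I(X';Y')=C-m$. If $C=m$, take $n=1$. Let $A$ be an independent, uniformly chosen integer cell of the box, and divide each cell into $n$ slabs of equal volume. Let $X=(A,X')$, and let $Y$ be uniform on slab $Y'$ of cell $A$. Then $Y\sim p$ and $I(X;Y)=C$.

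In any scheme, the output determines $(A,Y')$, and $(Z,A)$ is independent of $X'$. By Lemma 7,
$$H(M\mid Z)\ge H(A\mid Z)+H(Y'\mid Z,A)\ge m+F(C-m)-\varepsilon .\qquad∎$$

## 5. Proof of Theorem 3

**Upper bound.** Let $(X,Y)$ satisfy $Y\sim p$ and $I(X;Y)=I$. Use the Gumbel-max scheme
$$Z=G',\qquad M=Y=\arg\max_k\big(\ln q_X(k)+G'_k\big).$$
By the equality case of Lemma 7, $\mathbb EG'_Y=H(Y\mid X)=H(p)-I$.

Let $\rho_k(G')=\Pr(Y=k\mid G')$. With $G$ independent of $G'$, put
$$\tilde Y=\arg\max_k\big(\ln\rho_k(G')+G_k\big).$$
Then $(G',\tilde Y)$ has the same law as $(G',Y)$. A second use of the equality case gives $\mathbb EG_{\tilde Y}=H(Y\mid Z)$. Since $\tilde Y\sim p$, for all $t$ and $v$,
$$(1-t)H(Y\mid Z)+t(H(p)-I)=\mathbb E\big[(1-t)G_{\tilde Y}+tG'_{\tilde Y}+v_{\tilde Y}\big]-\langle p,v\rangle\le\Phi(t,v).$$
This proves the upper bound for every $t\in(0,1)$.

**A channel attaining it.** The function $\Phi$ is jointly continuous, and it is unchanged when a constant is added to all coordinates of $v$. Restrict $v$ to the hyperplane $\sum_kv_k=0$. Jensen's inequality gives, uniformly in $t$,
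$$\Phi(t,v)\ge\max_kv_k-\langle p,v\rangle\ge(\min_kp_k)(\max_kv_k-\min_kv_k).$$

Use (5) to integrate out $G'$, or $G$ if $t=0$. This writes $\Phi(t,\cdot)$ as an average of log-sum-exp functions minus a linear function. So $\Phi(t,\cdot)$ is differentiable, and strictly convex on the hyperplane. It has a unique minimiser $v(t)$ there. Uniqueness and the uniform coercivity imply that $v(t)$ is continuous on $[0,1]$.

Set
$$X=G,\qquad Y^{(t)}=\arg\max_k\big((1-t)G_k+tG'_k+v_k(t)\big).$$
The condition $\nabla_v\Phi=0$ says exactly that $Y^{(t)}\sim p$.

Let $h(t)=\mathbb EG'_{Y^{(t)}}$. For $t>0$, Lemma 7 gives $h(t)=H(Y^{(t)}\mid X)$. For each fixed $t$, ties have probability zero, so $h$ is continuous by dominated convergence. Since $Y^{(0)}$ is independent of $G'$, we have $h(0)=0$. Since $Y^{(1)}$ is independent of $X$, we have $h(1)=H(p)$.

Choose $t\in(0,1)$ with $h(t)=H(p)-I$. Then $I(X;Y^{(t)})=I$. Applying Lemma 7 to the input $G$ of an arbitrary scheme gives
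$$H^*(X\to Y^{(t)})\ge\mathbb EG_{Y^{(t)}}=\frac{J_p(t)-t(H(p)-I)}{1-t}.$$
This matches the upper bound, so both extrema in the theorem are attained.

For uniform $p$, symmetry gives $v(t)=0$. With $s=(1-t)/t$, formula (5) gives $J_p(t)=t\,\mathbb E\ln\sum_ke^{sG_k}$, and the second formula follows. ∎

## 6. Proof of Theorem 4

In this section $C$ and all lengths are in bits.

### Lower bound

We use a rounded Gumbel input, because rounding commutes with subtracting integer codeword lengths. Fix $u\in\mathbb R$, and put
$$B=-\lceil u+\lg W\rceil,\qquad \mu=\mathbb EB,\qquad \xi=(B-\mu)\ln2 .$$
Let $(W_k,B_k,\xi_k)$ be i.i.d. copies. Consider any prefix scheme with input $X=(\xi_1,\dots,\xi_n)$ and output in $[n]$.

Given $Z=z$, let $\ell_k(z)$ be the length of the shortest codeword decoded to $k$, or $\infty$ if there is none. Kraft's inequality gives $\sum_k2^{-\ell_k(z)}\le1$. Since the lengths are integers,
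$$\max_k\big(B_k-\ell_k(z)\big)=-\Big\lceil u+\lg\min_k2^{\ell_k(z)}W_k\Big\rceil .$$
For fixed $z$, the minimum is exponential with rate at most one, so it stochastically dominates $W$. The displayed variable therefore has mean at most $\mu$. As $Z$ is independent of $X$, we get $\mathbb E[B_Y-\ell_Y(Z)]\le\mu$. Hence
$$L^*(X\to Y)\ge\frac{\mathbb E\,\xi_Y}{\ln2}. \tag{6}$$

As $j\to\infty$,
$$\Pr(B=j)=e^{-2^{-j-u-1}}-e^{-2^{-j-u}}\sim2^{-j-u-1}.$$
It follows that $\mathbb E\,2^{(1-a)B}\sim2^{-u-1}/(a\ln2)$ as $a\downarrow0$. Thus
$$\Lambda_\xi(1-a)=-\ln a+b+o(1),\qquad b=-(u+1+\mu)\ln2-\ln\ln2 .$$
So Lemma 8 applies, and (6) gives $\mathcal L(C)\ge F_\xi(C\ln2)/\ln2$.

Let $a=1-s_I$, which tends to zero as $I\to\infty$. Since $\Lambda_\xi\ge0$, we have $F_\xi(I)\ge I$. Using also $x-\ln x\ge1$ with $x=aI$,
$$\begin{aligned}F_\xi(I)&=I+aF_\xi(I)+\Lambda_\xi(1-a)\\&\ge I+aI-\ln a+b+o(1)\\&\ge I+\ln I+1+b+o(1).\end{aligned}$$
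Substituting $I=C\ln2$ gives
$$\mathcal L(C)\ge C+\lg C+\lg e-1+\big(\mathbb E\lceil u+\lg W\rceil-u\big)+o(1).$$
Since $u$ was arbitrary, $\liminf_{C\to\infty}(\mathcal L(C)-C-\lg C)\ge c$.

### Upper bound

Fix $\eta\in(0,\frac12)$. For $C\ge3$, set
$$a=\frac{\lg e}{C},\qquad\beta=\frac1{1-a}\in[1,2],\qquad\theta=-1-\lg\big((1-\eta)(1-2^{-a})\big).$$
Define $\ell=\min(\ell_1,\ell_2)$, where
$$\ell_1(k)=\lceil\beta\lg k+\theta\rceil,\qquad\ell_2(k)=\lceil2\lg k+\lg(2/\eta)\rceil .$$

We have $\sum_k2^{-\ell_2(k)}\le\eta\zeta(2)/2<\eta$. Also, summing over integers $j$,
$$\sum_k2^{-\ell_1(k)}=\sum_j2^{-j-1}\,\#\{k:\ell_1(k)\le j\}\le\sum_{j\ge\theta}2^{-j-1+(1-a)(j-\theta)}\le\frac{2^{-\theta-1}}{1-2^{-a}}=1-\eta .$$
So a prefix code with lengths $\ell$ exists. As $\ell$ is nondecreasing and $K_N\le K_\infty$, it suffices to bound $\mathbb E\ell(K)$ for $K=K_\infty$.

Condition on $(X,\bar Y_K)$, and write $r=r_X(\bar Y_K)$. By (4), $K$ has conditional mean at most $1+r$ and is stochastically dominated by $\lceil(1+r)W\rceil$.

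*Large $r$.* For $r\ge R$,
$$\beta\lg\lceil(1+r)W\rceil\le\beta\lg r+V,\qquad V=\beta\lg\big((1+R^{-1})W+R^{-1}\big).$$
As $R\to\infty$ and $\beta\to1$, we have $V\to\lg W$ in $L^1$. Fix $R=R(\eta)$ so that $\mathbb E|V-\lg W|\le\eta^2$ for all large $C$.

For all real $x$ and $d$,
$$\lceil x+d\rceil\le\lceil x+\eta\rceil+|d|/\eta .$$
This is clear if $d\le\eta$. Otherwise it follows from $\lceil d-\eta\rceil\le d-\eta+1\le d/\eta$. Apply it with $x=\beta\lg r+\theta+\lg W$ and $d=V-\lg W$. By the definition of $\kappa$,
$$\mathbb E[\ell(K)\mid X,\bar Y_K]\le\beta\lg r+\theta+\kappa+2\eta\qquad(r\ge R).$$

*Small $r$.* For $r<R$, Jensen's inequality and $\ell\le\ell_2$ bound the same conditional expectation by $2\lg(1+R)+\lg(2/\eta)+1$. This does not depend on $C$. On the other hand, $\theta\to\infty$ as $C\to\infty$, and $\beta\lg r+\eta/r$ is bounded below uniformly over $r>0$ and $\beta\in[1,2]$.

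*Combining the cases.* For all $C$ beyond a threshold depending only on $\eta$, and for all $r>0$,
$$\mathbb E[\ell(K)\mid X,\bar Y_K]\le\beta\lg r+\theta+\kappa+2\eta+\eta/r .$$
Since $\bar Y_K\sim q_X$ given $X$, we have $\mathbb E\lg r\le C$ and $\mathbb E[1/r]\le1$. Hence
$$\mathbb E\ell(K)\le\beta C+\theta+\kappa+3\eta .$$

Finally, $\beta C=C+\lg e+o(1)$. Since $2^{-a}=e^{-1/C}$, we have $\theta=\lg C-1-\lg(1-\eta)+o(1)$. Therefore
$$\mathbb E\ell(K)\le C+\lg C+c+3\eta-\lg(1-\eta)+o(1),$$
uniformly over channels. Letting $\eta\to0$ sufficiently slowly as $C\to\infty$ proves the upper bound.

### The constant

For non-integer $x$,
$$\lceil x\rceil-x=\frac12+\sum_{j\ge1}\frac{\sin2\pi jx}{\pi j},$$
and the partial sums are uniformly bounded. Taking expectations gives
$$\mathbb E\lceil u+\lg W\rceil-u=\frac12-\gamma\lg e+\sum_{j\ge1}\frac{\operatorname{Im}\big(e^{2\pi \mathrm iju}\,\Gamma(1+2\pi \mathrm ij/\ln2)\big)}{\pi j}.$$
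Let $\delta$ be the maximum of the last series over $u$. By $|\Gamma(1+\mathrm iy)|^2=\pi y/\sinh(\pi y)$, its first term has amplitude $1.57\ldots\times10^{-6}$, and the remaining amplitudes sum to less than $10^{-11}$. This gives the stated value of $c$. ∎

## 7. Proof of Proposition 5

(a) The power series of $\Lambda$ gives
$$\frac{\pi^2s^2}{12}\le\Lambda(s)\le\frac{\pi^2s^2}{12(1-s)}.$$
Hence
$$\frac Is+\frac{\pi^2s}{12}\le\frac{I+\Lambda(s)}s\le I+I\,\frac{1-s}s+\frac{\pi^2}{12}\,\frac s{1-s}.$$
The left side is at least $\pi\sqrt{I/3}$. The infimum of the right side is $I+\pi\sqrt{I/3}$.

(b) Euler's identity $\sum_{k\ge2}(\zeta(k)-1)/k=1-\gamma$ gives
$$\Lambda(s)\le-\ln(1-s)-s+(1-\gamma)s^2 .$$
Insert this in $sF\le I+\Lambda(s)$ and take $s=F/(1+F)$.

(c) With $a=1-s_I\to0$, we have
$$F=-\psi(a)-\gamma=\frac1a+O(a),\qquad \Lambda(1-a)=-\ln a-\gamma+O(a^2).$$
Thus
$$I=(1-a)F-\Lambda(1-a)=F-\ln F-(1-\gamma)+O(F^{-2}).$$
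Inverting this relation gives the expansion. ∎
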